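\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZQ}{\mathbb{Z}Q}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SQ}{\mathcal{S}_Q}
\newcommand{\DQ}{\mathcal{D}_Q}
\newcommand{\CZ}{\mathcal{C}_{\mathbb{Z}}}
\newcommand{\Cxi}{\mathcal{C}_{\xi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\tchi}{\widetilde{\chi}}
\DeclareMathOperator{\Hom}{Hom}
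\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\soc}{soc}

\title[Chain complexes for $q$-characters]{Chain complexes for $q$-characters: arbitrary acyclic quivers, higher levels and simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casbi has realized the truncated $q$-characters of the standard modules of level one as Euler characteristics of higher almost split complexes built from tensor products of quiver representations. We extend his results in three directions. We construct such complexes for every acyclic quiver, multiple edges included. In type $A$ we construct them at every level, and for the untruncated $q$-characters of all standard modules in $\CZ$. The latter complexes have acyclic totalizations, which categorifies the rational identities of Casbi-Li in this type. Finally, we realize the $F$-polynomial of every cluster monomial of every acyclic quiver by a canonical minimal indecomposable complex. This covers all simple modules of level one in types $A$, $D$ and $E$.
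\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}

The $q$-character of a standard module $\Delta(\mm)$ or a simple module $L(\mm)$ over a quantum affine algebra is a sum of monomials $\mm A^{-v}$. In \cite{C2}, Casbi represents such a monomial by an object $\mu_vY(\mm)$ of the \textbf{hammock category} of a quiver $Q$. His aim is to assemble these objects into exact complexes, one for each module in Hernandez-Leclerc's category $\CZ$, and thereby to explain the rational identities of Casbi-Li \cite{CL}.

Three results in this direction are given in \cite[Theorems 1.1--1.3]{C2}. If $Q$ is acyclic and has no multiple edges, a certain monoidal category of tensor products of $\kk Q$-modules has higher almost split complexes. If $Q$ also has a height function $\xi$, their Euler characteristics are the truncated $q$-characters of the standard modules in $\Cxi^{(1)}$. If $Q$ is of type $A$, the cluster variables are Euler characteristics as well. The earlier preprint \cite{C1} obtains identities of this last kind in types $A$ and $D$. As far as we know, these are the best results available. They all concern truncated characters at level one, so they do not reach the identities of \cite{CL}, which involve untruncated characters.

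\subsection{Almost split complexes for arbitrary acyclic quivers}

The terminology below is recalled in Section~\ref{sec:background}. Let $J$ be a set of vertices of $\ZQ$. A \textbf{model} on $J$ consists of a Hom-finite Krull-Schmidt monoidal category $\cR$, objects $M_x$ ($x\in J$), and a faithful additive monoidal functor $\DQ$ from $\cR$ to the hammock category with $\DQ(M_x)=Y(x)$, subject to two conditions.
\begin{enumerate}
\item[(a)] Every indecomposable object $M$ is the first term of a purely left exact, left almost split complex $C_\bullet(M)$, unique up to homotopy.
\item[(b)] Suppose $M=M_{x_1}\otimes\cdots\otimes M_{x_r}$. We then call $M$ \textbf{dominant}, with monomial $\mm=Y_{x_1}\cdots Y_{x_r}$. In this case $C_\bullet(M)$ is purely exact and almost split on both sides, and $\DQ(C_n(M))$ is a sum of objects $\mu_vY(\mm)$ with $|v|=n$.
\end{enumerate}
We write $\ch$ for the specialized Euler characteristic of \cite[Theorem 1.2]{C2}. For a complex representation $K$ of $Q$ we set
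$$F_K:=\sum_v\chi(\Gr_v(K))\,A^{-v},$$
where $\Gr_v(K)$ is the variety of subrepresentations of dimension vector $v$. A dominant monomial has \textbf{level one} if it is of the form $\mm=\prod_iY_{P_i}^{c_i}Y_{\tau^{-1}P_i}^{d_i}$. We then set $I(\mm):=\bigoplus_iI_i^{\oplus c_i}$.

\begin{thm}\label{thm:1}
Let $Q$ be any finite acyclic quiver. There is a model on $\{P_i,\tau^{-1}P_i\}_{i\in Q_0}$, built from finite tensor products of $\kk Q$-modules, such that
$$\ch C_\bullet(M)=\mm\,F_{I(\mm)}$$
for every dominant object $M$ with monomial $\mm$. Under the hypotheses of \cite[Theorem 1.2]{C2}, this is $\tchi_q(\Delta(\mm))$.
\end{thm}

\subsection{Untruncated $q$-characters and acyclic complexes}

Our main result removes the restriction to level one in type $A$. It also gives a stronger kind of exactness, which does not depend on the choice of a subcategory.

\begin{thm}\label{thm:2}
Let $Q$ be a quiver of type $A_n$.
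\begin{enumerate}
\item There is a model on the whole of $\ZQ$ such that $\ch C_\bullet(M)=\chi_q(\Delta(\mm))$ for every dominant object $M$ with monomial $\mm$.
\item If $\mm\neq1$, then $\DQ(C_\bullet(M))$, viewed as a complex in $\Db(\mathrm{mod}\,\kk Q^{\otimes N})$ with $N=\sharp Y(\mm)$, has an acyclic totalization.
\item For every height function $\xi$ there is a model on $\{(i,p)\mid p\le\xi(i)\}$ such that $\ch C_\bullet(M)=\tchi_q(\Delta(\mm))$. This covers $\Cxi^{(l)}$ for all $l\geq1$.
\end{enumerate}
\end{thm}

Taking dimension vectors in (2) gives the Casbi-Li identities of type $A$. For standard modules of type $A$, this answers the question that motivates \cite{C2}.

\subsection{Simple modules and cluster characters}

Let $\SQ$ be the symmetric monoidal version of the category of Theorem~\ref{thm:1}; it is defined in Section~\ref{sec:SQ}.

\begin{thm}\label{thm:3}
Let $Q$ be any finite acyclic quiver, $\mm$ a monomial of level one, and $K\subseteq I(\mm)$ a rigid complex representation. These data determine a minimal complex $C_\bullet(K)$ of length $\dim K$ which is indecomposable in $\mathcal K^b(\SQ)$ and satisfies
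$$\DQ(C_n(K))\simeq\bigoplus_{|v|=n}\big(\mu_vY(\mm)\big)^{\oplus\chi(\Gr_v(K))},\qquad \ch C_\bullet(K)=\mm\,F_K .$$
The $F$-polynomials of all cluster monomials of $\mathcal A_Q$ arise in this way. If $Q$ is of type $A$, $D$ or $E$, so do the truncated $q$-characters of all simple modules in $\Cxi^{(1)}$.
\end{thm}

An Euler characteristic alone can be realized by a complex with zero differential. The substance of Theorem~\ref{thm:3} is the canonical differential and the indecomposability.

\subsection{Comparison with earlier work and perspectives}

Like the category $\cR_Q$ of \cite{C2}, our categories are generated by a few pure tensors of morphisms. The idea of routing $x\to Sx$ through auxiliary tensor factors, so that consecutive generators compose to zero, is Casbi's. Our categories are not literally his. The auxiliary factors are different, no exceptional sequences are used, and objects remember how they were built.

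Two features of the definition of a model are forced. First, \cite[Theorem 1.1]{C2} is stated on both sides for every indecomposable object, but its right-handed half fails in that generality. Indeed, if $M$ is the target of a generator $\eta_\alpha$, then $d_0\eta_\alpha=0$ by \cite[Lemma 6.5]{C2}, so $d_0$ is not a monomorphism. Second, a braiding $\sigma$ of $M\otimes M$ gives a non-invertible endomorphism $1+\sigma$ which does not factor through $d_0$. Our models therefore omit the braidings. Remark~\ref{rk:braidings} shows that pure left exactness survives when they are restored.

The complexes of Section~\ref{sec:posets} are Koszul complexes of distributive lattices, and their exactness is classical; see \cite{P,W} and the antichain resolutions of \cite{IM}. What is new is their realization by hammocks. The differential in Theorem~\ref{thm:3} is inspired by Nakajima's Hecke correspondences \cite{N1}.

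We do not prove Theorem~\ref{thm:2} in types $D$ and $E$; Remark~\ref{rk:alltypes} gives a weaker statement there. As in \cite[Theorem 1.3]{C2}, no exactness is asserted in Theorem~\ref{thm:3}.

\subsection{Outline of the paper}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:posets} reduces the construction of a model to that of certain wirings of posets. Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:levelone}, \ref{sec:typeA} and~\ref{sec:cluster} respectively.

\section{The hammock category and $q$-characters}\label{sec:background}

\subsection{Auslander-Reiten theory}

Let $\kk$ be an algebraically closed field of characteristic zero and $Q$ a finite acyclic quiver. We denote by $E(i)$ the space of a representation $E$ at the vertex $i$. The indecomposable projectives and injectives satisfy $\Hom(P_i,E)=E(i)$ and $\Hom(E,I_i)=E(i)^*$. Let $S=\tau[1]$ be the Serre functor of $\Db(Q):=\Db(\mathrm{mod}\,\kk Q)$, so that $SP_i=I_i$. We write $\Hom^*(x,y):=\bigoplus_m\Hom(x,y[m])$.

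We identify $\ZQ$ with the component of the Auslander-Reiten quiver of $\Db(Q)$ containing the projectives \cite{H}. Each vertex $z$ has a variable $Y_z$, and
$$A_z:=Y_zY_{\tau^{-1}z}\prod_{z\to z'}Y_{z'}^{-1},\qquad A^{-v}:=\prod_zA_z^{-v_z}.$$
Sums and products over arrows count multiplicities. A dimension vector is viewed as a function on the $P_i$, and $A_i:=A_{P_i}$. If $Q$ has a height function $\xi$, the vertex $\tau^{-m}P_i$ is labelled $(i,\xi(i)-2+2m)$. We refer to \cite{HL1,HL2} for the categories $\CZ$ and $\Cxi^{(l)}$ and for the truncation $\tchi_q$. The (truncated) $q$-character of $\Delta(Y_{x_1}\cdots Y_{x_r})$ is the product of those of the fundamental modules $L(Y_{x_t})$.

\subsection{The hammock category}

We follow \cite[Section 4]{C2}. A multiset of indecomposable objects of $\Db(Q)$ is regarded as their formal tensor product. The morphisms from $\{x_k\}$ to $\{y_l\}$ form the space
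$$\bigoplus_{\sigma\text{ bijection}}\ \bigotimes_k\Hom(x_k,y_{\sigma(k)}).$$
For infinite multisets we only use pure tensors in which almost all factors are identities. The additive envelope $\mathcal M_Q$ of this category is symmetric monoidal under disjoint union.

The multiset $Y(x)$ contains each indecomposable $y$ with multiplicity $\dim\Hom(x,y)$. For $\mm=Y_{x_1}\cdots Y_{x_r}$ we put $Y(\mm):=\bigotimes_tY(x_t)$. The \textbf{Serre tilting} $\mu_z$ replaces one copy of $z$ by $Sz$, and $\mu_v:=\prod_z\mu_z^{v_z}$. The hammock category is a full subcategory of $\mathcal M_Q$ containing the objects $\mu_vY(\mm)$. In \cite{C2} multisets are also decorated by quasi-additive functions. These do not enter the definition of morphisms and are determined by $(\mm,v)$, so we omit them.

Each term of the complexes below is a direct sum of objects with a well-defined \textbf{type} $(\mm,v)$, and $\DQ$ sends an object of this type to $\mu_vY(\mm)$. We give it the weight $(-1)^{|v|}\mm A^{-v}$, and define $\ch C_\bullet$ as the alternating sum of the weights of the $C_n$. By \cite[Remark 4.12]{C2}, this is the quantity denoted $\chi(\DQ(C_\bullet))_{\mid F:=-1}$ there.

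\subsection{Exactness}

A complex $C_0\to\cdots\to C_m$ in an additive category is \textbf{left exact} if $\Hom(C_\bullet,X)$ is exact away from $C_0$ for all $X$. It is \textbf{left almost split} if in addition $C_0$ is indecomposable, and a morphism out of $C_0$ factors through $d_0$ exactly when it is not a split monomorphism. The right-handed notions are dual. In a monoidal category, exactness is \textbf{pure} if it is preserved by $X\otimes-$ for every $X$.

If $C_\bullet$ is left almost split, then $\Hom(C_\bullet,-)$ is a projective resolution of a functor that depends only on $C_0$. By the comparison theorem and Yoneda's lemma, $C_0$ determines $C_\bullet$ up to homotopy.

\section{Almost split complexes attached to posets}\label{sec:posets}

\subsection{The category of order ideals}

Let $T$ be a finite poset. Consider the $\kk$-linear category whose objects are the order ideals (lower sets) of $T$, with
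$$\Hom(U,U')=\begin{cases}\kk\, e_{U',U}&\text{if $U\subseteq U'$ and $U'\setminus U$ is an antichain,}\\0&\text{otherwise.}\end{cases}$$
The product $e_{U'',U'}e_{U',U}$ is $e_{U'',U}$ if $U''\setminus U$ is an antichain, and is zero otherwise. The additive envelope $\cR(T)$ is Hom-finite and Krull-Schmidt, and its indecomposable objects are the ideals.

Fix a total order $\prec$ on $T$. For an ideal $U$, let $C_n(U)$ be the direct sum of the ideals $U'\supseteq U$ with $\sharp(U'\setminus U)=n$. The differential has the components
$$(-1)^{\sharp\{p'\in U'\,\mid\,p'\prec p\}}\,e_{U'\cup\{p\},U'}.$$
Two incomparable elements can be added in two orders, with opposite signs. Adding two comparable elements gives zero. Hence $C_\bullet(U)$ is a complex.

\begin{lem}\label{lem:koszul}
The complex $C_\bullet(U)$ is left almost split in $\cR(T)$. The complex $C_\bullet(\emptyset)$ is also right almost split.
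\end{lem}

\begin{proof}
Let $X$ be an ideal. The complex $\Hom(C_\bullet(U),X)$ vanishes unless $U\subseteq X$. In that case it has the basis $e_{X,X\setminus B}$, where $B$ runs over the sets of maximal elements of $X\setminus U$. If $X\neq U$, fix one such element $p$. Sorting the sets $B$ according to whether they contain $p$ exhibits the complex as the cone of an isomorphism, so it is exact. If $X=U$, the complex is $\kk\,\mathrm{id}_U$ in degree $0$. This proves the first claim.

Likewise $\Hom(X,C_\bullet(\emptyset))$ has the basis $e_{X\cup B,X}$, where $B$ runs over the sets of minimal elements of $T\setminus X$. It is exact if $X\neq T$, and it is $\kk\,\mathrm{id}_T$ in the last degree if $X=T$.
\end{proof}

\subsection{Wirings}

A \textbf{strand} of $T$ is a chain $p_1<\cdots<p_m$ in $T$, together with non-zero morphisms $z_0\to z_1\to\cdots\to z_m$ between indecomposable objects of $\Db(Q)$. Its \textbf{value} at an ideal $U$ is $z_t$, where $t$ is the number of $p_j$ lying in $U$.

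\begin{deftn}
Let $x$ be a vertex of $\ZQ$, and let $T$ be a finite poset with a labelling $\ell$ by vertices of $\ZQ$. A \textbf{wiring} of $T$ at $x$ is a finite list of strands with the following properties, where $W(U)$ denotes the list of their values at $U$.
\begin{enumerate}
\item[(W1)] Every covering pair of $T$ is a pair $(p_t,p_{t+1})$ in some strand for which the composite $z_{t-1}\to z_t\to z_{t+1}$ is zero.
\item[(W2)] $W(\emptyset)\subseteq Y(x)$ as multisets.
\item[(W3)] $W(U\sqcup\{p\})=\mu_{\ell(p)}W(U)$ as multisets, whenever $U$ and $U\sqcup\{p\}$ are ideals.
\end{enumerate}
\end{deftn}

\begin{prop}\label{prop:model}
Suppose that for each $x\in J$ we are given a labelled poset $T_x$ with a wiring at $x$. Then there is a model on $J$ such that
\begin{equation}\label{eq:ch}
\ch C_\bullet(M_{x_1}\otimes\cdots\otimes M_{x_r})=\prod_{t=1}^r\Big(Y_{x_t}\sum_{U\text{ ideal of }T_{x_t}}\ \prod_{p\in U}A_{\ell(p)}^{-1}\Big).
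\end{equation}
\end{prop}

\begin{proof}
Let $\cR$ be the direct sum of the categories $\cR(T_{x_1}\sqcup\cdots\sqcup T_{x_r})$ over all finite sequences $(x_1,\dots,x_r)$ in $J$. It is monoidal under concatenation. Let $M_x$ be the empty ideal of $T_x$. The dominant objects are then the empty ideals, and Lemma~\ref{lem:koszul} gives the almost split properties in (a) and (b).

If the ideals $X,X'$ belong to one summand of $\cR$ and $U,X''$ belong to one summand, then
$$\Hom(X\otimes C_\bullet(U),X'\otimes X'')=\Hom(X,X')\otimes\Hom(C_\bullet(U),X''),$$
and similarly in the other direction. No other indecomposable object has a non-zero morphism to or from a term of $X\otimes C_\bullet(U)$. This gives purity.

For ideals $U\subseteq U'$ of $T_x$, let $f_{U',U}:W(U)\to W(U')$ be the tensor product of the composites along the strands. Clearly $f_{U'',U'}f_{U',U}=f_{U'',U}$. If $U'\setminus U$ is an antichain, each strand advances by at most one step, so $f_{U',U}\neq0$. Otherwise the convex set $U'\setminus U$ contains a covering pair, so $f_{U',U}=0$ by (W1). Thus $e_{U',U}\mapsto f_{U',U}$ defines a faithful functor $W$.

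Using (W2), set $\DQ(U):=W(U)\otimes(Y(x)\setminus W(\emptyset))$, and extend $\DQ$ to $\cR$ by tensor products. This functor is faithful and monoidal. Give an ideal $U$ of $T_{x_1}\sqcup\cdots\sqcup T_{x_r}$ the type $(\mm,v)$, where $\mm=\prod_t Y_{x_t}$ and $v_z$ counts the elements of $U$ labelled $z$. By (W3) we have $\DQ(U)=\mu_vY(\mm)$. Since $U$ lies in degree $|v|$ of $C_\bullet(\emptyset)$, we obtain~\eqref{eq:ch}.
\end{proof}

The morphisms $f_{U',U}$ do not permute tensor factors. By the K\"unneth formula, $W$ may therefore be viewed as a functor to $\Db(\mathrm{mod}\,\kk Q^{\otimes N})$, where $N$ is the number of strands.

\section{Standard $q$-characters for arbitrary acyclic quivers}\label{sec:levelone}

\subsection{A family of auxiliary modules}

We may treat each component separately, so we assume that $Q$ is connected. For each vertex $i$, fix a total order $\alpha_1<\cdots<\alpha_r$ on the arrows $\alpha_s:j_s\to i$ ending at $i$. Let $T_i$ be the set of oriented paths ending at $i$, where $p\le p'$ if $p$ is a final segment of $p'$. This poset is a rooted tree, whose least element is the lazy path $e_i$. Its maximal elements are the paths starting at a source of $Q$. A path starting at $j$ is labelled by $P_j$.

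\begin{prop}\label{prop:aux}
There exist indecomposable modules $E_i$ and non-zero morphisms $\pi_i:E_i\to I_i$ $(i\in Q_0)$ with the following properties.
\begin{enumerate}
\item If $i$ is not a source, then $E_i=E_{j_r}$, and there are non-zero morphisms
$$P_i\xrightarrow{g_{\alpha_1}}E_{j_1}\xrightarrow{g_{\alpha_2}}\cdots\xrightarrow{g_{\alpha_r}}E_{j_r}$$
such that $\pi_{j_s}g_{\alpha_s}=0$ for all $s$.
\item Let $R_i$ be the multiset containing one copy of $E_j$ for each maximal path in $T_i$ whose starting point $j$ satisfies $E_j\not\simeq P_j$. Then $R_i\subseteq Y(P_i)$, and $R_i$ contains no projective module.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that the underlying graph of $Q$ is a tree. Call a non-backtracking walk \emph{allowed} if it never traverses an arrow $\alpha$ forwards and, immediately afterwards, an arrow $\beta>\alpha$ with the same target backwards. Let $\Theta_j$ be the set of endpoints of allowed walks starting at $j$. This set contains $j$, is connected, and is closed under successors. Let $E_j$ be the module with $\kk$ at the vertices of $\Theta_j$, zero elsewhere, and identity maps. It is indecomposable. Let $\pi_j:E_j\to I_j$ be any non-zero morphism.

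Let $\Gamma_s$ be the component of $j_s$ in $Q\setminus\{i\}$. Comparing walks from $j_s$ with walks from $i$ gives
$$\Theta_{j_s}=\Theta_i\setminus\bigcup_{t>s}\Gamma_t .$$
Hence we have submodules $E_{j_1}\subset\cdots\subset E_{j_r}=E_i$. Let $g_{\alpha_s}$ be these inclusions for $s\geq2$, and let $g_{\alpha_1}$ correspond to a non-zero vector of $E_{j_1}(i)$. The domain of $g_{\alpha_s}$ vanishes at $j_s$, so $\pi_{j_s}g_{\alpha_s}=0$. This proves (1).

The walk between two distinct sources $j,j'$ contains a configuration $\to\cdot\leftarrow$, so it is not allowed in at least one direction. Thus $E_j\not\simeq E_{j'}$. If $j$ is a source with a path to $i$, this path is unique and $E_j(i)\neq0$. Finally, if $j$ is a source and $E_j$ is projective, then $E_j\simeq P_j$ because $E_j(j)\ne0$. This proves (2).

Suppose now that the graph is not a tree. Choose an arrow $\gamma$ whose removal leaves it connected, and an integer $\nu\geq2$ with $\nu\geq\sharp T_i$ for all $i$. Let $E$ have the space $\kk[t]/(t^\nu)$ at every vertex, with $\gamma$ acting by $t$ and every other arrow by the identity. Then $\End(E)=\kk[t]/(t^\nu)$, so $E$ is indecomposable and not projective. Take $E_j:=E$ for all $j$, and let $\pi_j$ correspond to the constant coefficient on $E(j)$. Let $g_{\alpha_1}$ correspond to $t\in E(i)$, and let $g_{\alpha_s}$ be multiplication by $t$ for $s\geq2$. All these maps have image in $tE$, which gives (1). The module $E$ occurs $\nu$ times in $Y(P_i)$, which gives (2).
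\end{proof}

\subsection{The wiring of the tree of paths}\label{sec:treewiring}

We take three kinds of strands of $T_i$.
\begin{itemize}
\item The chain $\{e_i\}$, with the morphism $\pi_i:E_i\to I_i$.
\item Each covering pair $p<p'$, with the morphisms $g_\alpha$ and then $\pi_j$. Here $\alpha$ is the first arrow of $p'$ and $j$ is its starting point.
\item Each maximal path whose starting point $j$ satisfies $E_j\not\simeq P_j$, with a non-zero morphism $P_j\to E_j$. Such a morphism exists because $\pi_j\ne0$ forces $E_j(j)\neq0$.
\end{itemize}
Put $M_i:=W(\emptyset)$. Once $e_i$ has been added, what remains of the strand of the pair $e_i<\alpha_s$ is the first strand of $T_{j_s}$. Hence adding $e_i$ gives a morphism
\begin{equation}\label{eq:eta}
\eta_i:\ M_i\longrightarrow W(\{e_i\})=X_i\otimes\bigotimes_{j\to i}M_j .
\end{equation}
Here $X_i=\{I_i,E_i\}$ if $i$ is a source with $E_i\not\simeq P_i$, and $X_i=\{I_i\}$ otherwise.

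\begin{proof}[\textbf{Proof of Theorem~\ref{thm:1}}]
Condition (W1) is the relation $\pi_jg_\alpha=0$.

By the recursive description~\eqref{eq:eta}, it suffices to check (W3) for $p=e_i$. If $i$ is not a source, the strands that move have the values $E_i,P_i,E_{j_1},\dots,E_{j_{r-1}}$ before, and $I_i,E_{j_1},\dots,E_{j_r}$ after. Since $E_i=E_{j_r}$, the net effect is to replace $P_i$ by $I_i=SP_i$. If $i$ is a source, then either $\{E_i,P_i\}$ becomes $\{I_i,E_i\}$, or $E_i\simeq P_i$ becomes $I_i$. This proves (W3).

The same computation shows that $M_i=\{P_i\}\sqcup\bigsqcup_{j\to i}M_j$ if $i$ is not a source. By induction, $M_i$ is the union of $R_i$ and of the labels of the elements of $T_i$. The label $P_j$ occurs once for each path from $j$ to $i$, that is, $\dim\Hom(P_i,P_j)$ times. So (W2) follows from Proposition~\ref{prop:aux}(2).

Apply Proposition~\ref{prop:model} with $T_{P_i}:=T_i$ and $T_{\tau^{-1}P_i}:=\emptyset$. Let $\Phi_i$ be the sum over the ideals of $T_i$ in~\eqref{eq:ch}. Every non-empty ideal contains $e_i$, so
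$$\Phi_i=1+A_i^{-1}\prod_{j\to i}\Phi_j .$$
As $Q$ is acyclic, these equations determine the $\Phi_i$. The polynomials $F_{I_i}$ satisfy them, because every non-zero submodule of $I_i$ contains the simple socle, $I_i/\soc I_i=\bigoplus_{j\to i}I_j$, and $F_{K\oplus K'}=F_KF_{K'}$. In the setting of \cite[Theorem 1.2]{C2}, the polynomials $Y_{P_i}^{-1}\tchi_q(L(Y_{P_i}))$ satisfy them too. This is the $T$-system
$$Y_{\tau^{-1}P_i}\,\tchi_q(L(Y_{P_i}))=Y_{P_i}Y_{\tau^{-1}P_i}+\prod_{i\to j}Y_{\tau^{-1}P_j}\prod_{j\to i}\tchi_q(L(Y_{P_j})).$$
Since $\tchi_q(L(Y_{\tau^{-1}P_i}))=Y_{\tau^{-1}P_i}$, the theorem follows from~\eqref{eq:ch}.
\end{proof}

\section{Acyclic complexes and untruncated $q$-characters in type $A$}\label{sec:typeA}

\subsection{The wiring of a rectangle}

Let $Q$ be of type $A_n$ and put $h:=n+1$. We use the standard description of $\Db(Q)$, which does not depend on the orientation (cf.\ \cite{H}). The indecomposable objects are indexed by the pairs of integers $[i,j]$ with $0<j-i<h$. We have
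$$\tau[i,j]=[i-1,j-1],\qquad S[i,j]=[j-1,i+h-1].$$
The space $\Hom([i,j],[i',j'])$ is non-zero exactly when $i\le i'<j\le j'<i+h$. The space $\Hom^*$ between two indecomposables has total dimension at most one. For $i<j<m<i+h$ there is a distinguished triangle with non-zero maps
$$[i,j]\to[i,m]\to[j,m]\to[j,i+h].$$

Fix a vertex $x$. After applying a power of $\tau$, we may assume $x=[1,k+1]$. Put $l:=h-k$. Let $T_x$ be the set of boxes $(a,b)$ with $1\le a\le k$ and $1\le b\le l$, with the product order and the labels $\ell(a,b):=[a,k+b]$. These labels are exactly the elements of $Y(x)$. The ideals are the Young diagrams $l\geq\lambda_1\geq\cdots\geq\lambda_k\geq0$. We set $\lambda_0:=l$ and $\lambda_{k+1}:=0$. The known formula for fundamental modules of type $A$ (see for instance \cite{MY}) reads
\begin{equation}\label{eq:fund}
\chi_q(L(Y_x))=Y_x\sum_\lambda\prod_{p\in\lambda}A_{\ell(p)}^{-1}.
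\end{equation}

For $1\le a\le k$ and $0\le b\le l-1$, consider the triangle
$$\big(Z^0_{a,b}\to Z^1_{a,b}\to Z^2_{a,b}\to Z^3_{a,b}\big):=\big([a,k+b]\to[a,h]\to[k+b,h]\to[k+b,a+h]\big).$$
For $(a,b)=(k,0)$, this means that $Z^0=Z^3=0$ and that the middle map is the identity of $[k,h]$. The \emph{strand $(a,b)$} is the chain
$$(a,b)<(a,b+1)<(a+1,b+1)$$
with these three morphisms, where we omit the first step if $b=0$ and the last step if $a=k$. Its value at $\lambda$ is
\begin{equation}\label{eq:states}
Z^0_{a,b}\ \text{ if }b>\lambda_a,\quad Z^1_{a,b}\ \text{ if }b=\lambda_a,\quad Z^2_{a,b}\ \text{ if }\lambda_{a+1}\le b<\lambda_a,\quad Z^3_{a,b}\ \text{ if }b<\lambda_{a+1}.
\end{equation}

\begin{prop}\label{prop:rectangle}
These strands form a wiring of $T_x$ at $x$, and $W(\emptyset)=Y(x)$.
\end{prop}

\begin{proof}
The covering pair $(a,b)<(a,b+1)$ lies in the strand $(a,b)$. The pair $(a,b)<(a+1,b)$ lies in the strand $(a,b-1)$. Consecutive maps of a triangle compose to zero, so (W1) holds.

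At $\lambda=\emptyset$, the strand $(a,b)$ has value $\ell(a,b)$ if $b\geq1$, and $[a,h]=\ell(a,l)$ if $b=0$. Hence $W(\emptyset)=Y(x)$.

Adding the box $(a,b)$ moves the strands $(a,b)$, $(a,b-1)$ and $(a-1,b-1)$ along the three arrows of
$$\ell(a,b)=[a,k+b]\to[a,h]\to[k+b-1,h]\to[k+b-1,a+h-1]=S\ell(a,b).$$
If $b=l$, the first strand is absent and the first two objects coincide. If $a=1$, the last strand is absent and the last two objects coincide. In every case the net effect is $\mu_{\ell(a,b)}$, which is (W3).
\end{proof}

We record a property of the triangles with $(a,b)\neq(k,0)$. Extend the notation by $Z^{s+3}:=Z^s[1]$. The map $\Hom^*(Z^s,Z^s)\to\Hom^*(Z^s,Z^{s+1})$ is non-zero, and both spaces have dimension at most one. Together with the long exact sequence, this gives
\begin{equation}\label{eq:tests}
\kk=\Hom^*(Z^s,Z^s)\xrightarrow{\ \sim\ }\Hom^*(Z^s,Z^{s+1}),\qquad \Hom^*(Z^s,Z^{s+2})=\Hom^*(Z^s,Z^{s-1})=0 .
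\end{equation}
For the strand $(k,0)$, the same holds trivially with $s=1$.

\subsection{Totalizations}

Let $C_\bullet$ be a bounded complex in the derived category of an algebra. A \textbf{totalization} of $C_\bullet$ is a bounded complex of modules with a finite decreasing filtration, whose graded pieces represent the objects $C_m[-m]$ and whose connecting morphisms are the differentials of $C_\bullet$. In this subsection,
$$C_\bullet:=W(C_\bullet(M_x)),\qquad C_m=\bigoplus_{|\lambda|=m}W(\lambda)\ \in\ \Db(\mathrm{mod}\,\kk Q^{\otimes kl}).$$

\begin{prop}\label{prop:exists}
The complex $C_\bullet$ has a totalization.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:obstruction}
\Hom(W(\lambda),W(\lambda')[2-r])=0\quad\text{if $\lambda\subset\lambda'$ and $r:=\sharp(\lambda'\setminus\lambda)\geq3$.}
\end{equation}
By~\eqref{eq:tests} and the K\"unneth formula, $\Hom^*(W(\lambda),W(\lambda'))$ is zero or concentrated in degree $-t$, where $t$ is the number of strands that advance by three steps. Equivalently, $t$ is the number of pairs $(a,b),(a+1,b+1)$ contained in $\lambda'\setminus\lambda$. A diagonal with $m\geq1$ boxes of $\lambda'\setminus\lambda$ contains at most $m-1$ such pairs. If $t>0$, then $\lambda'\setminus\lambda$ contains a $2\times2$ square, so it meets at least three diagonals. Thus $t\le r-3$ in all cases, which proves~\eqref{eq:obstruction}.

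We now build a twisted complex in the sense of \cite{BK}. Represent $W(\lambda)[-|\lambda|]$ by a bounded complex of projectives $P_\lambda$. Let $\mathcal E_r$ be the direct sum of the complexes $\Hom^\bullet(P_\lambda,P_{\lambda'})$ over all $\lambda\subseteq\lambda'$ with $\sharp(\lambda'\setminus\lambda)=r$. Then $\bigoplus_r\mathcal E_r$ is a dg algebra, with differential $\partial$. We seek elements $\delta_r\in\mathcal E_r$ of degree one ($r\geq1$) such that
$$\partial\delta_r+\sum_{0<i<r}\delta_i\delta_{r-i}=0 .$$
Let $\delta_1$ be a cocycle lifting the differential of $C_\bullet$. Given $\delta_1,\dots,\delta_{r-1}$, the sum above is a cocycle of degree two, by the Leibniz rule and the previous equations. For $r=2$ it is a coboundary because $C_\bullet$ is a complex. For $r\geq3$ it is a coboundary because $H^2(\mathcal E_r)=0$ by~\eqref{eq:obstruction}. So $\delta_r$ exists. Adding $\sum_r\delta_r$ to the differential of $\bigoplus_\lambda P_\lambda$ and filtering by $|\lambda|$ gives a totalization.
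\end{proof}

\begin{prop}\label{prop:acyclic}
Every totalization $\mathbb T$ of $C_\bullet$ is acyclic.
\end{prop}

\begin{proof}
Let $\mathcal T_{a,b}$ be the triangulated subcategory of $\Db(Q)$ generated by the objects $Z^s_{a,b}$. A \emph{test object} is a tensor product $B=\bigotimes_{a,b}B_{a,b}$ with $B_{a,b}\in\mathcal T_{a,b}$. Call a strand $(a,b)$ \emph{good} if $\Hom^*(B,\mathbb T)=0$ for every test object with $B_{a,b}=Z^1_{a,b}$. We prove that all strands are good, by induction on $a-b$.

Fix $(a,b)$. The strands $(a,b+1)$ and $(a-1,b)$, when they exist, are good by induction. The functor $\Hom^*(B,\mathbb T)$ is cohomological in each factor of $B$. The category $\mathcal T_{a,b+1}$ is generated by $Z^1_{a,b+1}$ and $Z^0_{a,b+1}$, and $\mathcal T_{a-1,b}$ is generated by $Z^1_{a-1,b}$ and $Z^2_{a-1,b}$. It therefore suffices to treat the test objects with
$$B_{a,b}=Z^1_{a,b},\qquad B_{a,b+1}=Z^0_{a,b+1},\qquad B_{a-1,b}=Z^2_{a-1,b},$$
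where conditions on absent strands are dropped.

Suppose that $\Hom^*(B,W(\lambda))\neq0$, and apply~\eqref{eq:states} and~\eqref{eq:tests}. The factor $(a,b)$ forces $\lambda_{a+1}\le b\le\lambda_a$. The factor $(a,b+1)$ then forces $\lambda_a\le b+1$. The factor $(a-1,b)$ forces $\lambda_{a-1}\neq b$. If one of the last two strands is absent, the corresponding condition holds automatically. Hence
$$\lambda_{a+1}\le b\le\lambda_a\le b+1\le\lambda_{a-1}.$$
Among the diagrams satisfying these inequalities, adding the box $(a,b+1)$ is a bijection from those with $\lambda_a=b$ to those with $\lambda_a=b+1$. It moves exactly our three strands, along
$$Z^1_{a,b}\to Z^2_{a,b},\qquad Z^0_{a,b+1}\to Z^1_{a,b+1},\qquad Z^2_{a-1,b}\to Z^3_{a-1,b}.$$
By~\eqref{eq:tests}, it induces an isomorphism on $\Hom^*(B,-)$. The differential has no other component between the two families of diagrams. So $\Hom^*(B,C_\bullet)$ is the cone of an isomorphism, and is exact. This complex is the first page of the spectral sequence of the finite filtration of $\mathbb T$. Hence $\Hom^*(B,\mathbb T)=0$, which completes the induction.

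In particular the strand $(k,0)$ is good. But $\mathcal T_{k,0}$ is generated by $Z^1_{k,0}$ alone. So $\Hom^*(B,\mathbb T)=0$ for every test object, and in particular for every $W(\lambda)$. As $\mathbb T$ is an iterated extension of shifts of the $W(\lambda)$, we get $\Hom(\mathbb T,\mathbb T)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2}}]
Part (1) follows from Propositions~\ref{prop:model} and~\ref{prop:rectangle} and from~\eqref{eq:fund}.

For (2), the complex of $M_{x_1}\otimes\cdots\otimes M_{x_r}$ is the tensor product of the complexes $C_\bullet(M_{x_t})$. The tensor product over $\kk$ of the totalizations given by Proposition~\ref{prop:exists} is a totalization of its image. It is acyclic for $r\geq1$ by Proposition~\ref{prop:acyclic}.

For (3), the boxes whose label $(i,p)$ satisfies $p\le\xi(i)-2$ form an ideal $T_x^\xi$ of $T_x$. Cutting each strand where it leaves $T_x^\xi$ gives a wiring of $T^\xi_x$. If $\lambda\subseteq T_x^\xi$, its monomial in~\eqref{eq:fund} involves only variables $Y_{i,p}$ with $p\le\xi(i)$. Otherwise some maximal box of $\lambda$ has a label $(i,p)$ with $p+2>\xi(i)$, and the monomial contains $Y_{i,p+2}^{-1}$. So the ideals of $T_x^\xi$ give exactly $\tchi_q(L(Y_x))$, and Proposition~\ref{prop:model} applies.
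\end{proof}

\begin{rk}
Send the class of $z_1\otimes\cdots\otimes z_N$ to the product $[z_1]\cdots[z_N]$ in the symmetric algebra of $K_0(\Db(Q))$. Since $[Sz]=-[\tau z]$, Theorem~\ref{thm:2}(2) shows that for $\mm\neq1$ the polynomial $\mm^{-1}\chi_q(\Delta(\mm))$ vanishes under the substitution $A_z^{-1}\mapsto[\tau z]/[z]$. Up to the Coxeter transformation and a non-zero factor, this is the identity of \cite[Theorem 1.1]{CL} in type $A$.
\end{rk}

\begin{example}
In type $A_2$, the complex of $x=[1,2]$ is the Auslander-Reiten triangle $[1,2]\to[1,3]\to[2,3]$ tensored with $[1,3]$. In type $A_3$, take $x=[1,3]$. We write $ij$ for $[i,j]$ and omit the constant factor $24$. The six monomials of $\chi_q(L(Y_x))$ give the complex
\begin{multline*}
14\otimes13\otimes23\ \to\ 24\otimes14\otimes23\ \to\ (24\otimes34\otimes23)\oplus(25\otimes14\otimes24)\\
\to\ 25\otimes34\otimes24\ \to\ 25\otimes35\otimes34 .
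\end{multline*}
\end{example}

\section{Cluster characters as Euler characteristics}\label{sec:cluster}

In this section $Q$ is again any finite acyclic quiver.

\subsection{The category $\SQ$}\label{sec:SQ}

We add braidings to the morphisms $\eta_i$ of~\eqref{eq:eta}. A \textbf{word} $\ba$ is a finite set of \emph{slots}, each carrying a letter $M_i$ or $X_i$. An isomorphism of words is a bijection preserving letters. To \emph{fire} a slot $s$ with letter $M_i$ is to change its letter to $X_i$ and to create, for each arrow $\alpha:j\to i$, a new slot $(s,\alpha)$ with letter $M_j$. Let $\ba\langle\Omega\rangle$ be the result of firing a set $\Omega$ of $M$-slots of $\ba$.

The space $\Hom(\ba,\bb)$ has as basis the pairs $(\Omega,\sigma)$, where $\sigma:\ba\langle\Omega\rangle\to\bb$ is an isomorphism. A composite of two basis elements is zero if the second fires a slot created by the first. Otherwise it fires both sets of slots and composes the induced bijections. We denote by $\SQ$ the additive envelope of this symmetric monoidal category; we do not split idempotents. We write $\eta_s:=(\{s\},\mathrm{id}):\ba\to\ba\langle s\rangle$.

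Send the letters to the multisets $M_i,X_i$ of Section~\ref{sec:treewiring}, firings to the morphisms $\eta_i$, and isomorphisms to braidings. By (W1) this defines a functor $\SQ\to\mathcal M_Q$. It is faithful. Indeed, the image of $(\Omega,\sigma)$ is a non-zero pure tensor, so it suffices to see that its underlying bijection of tensor factors determines $(\Omega,\sigma)$. The first factor of an $M$-slot $s$ lands in an $X$-slot exactly when $s\in\Omega$. This determines $\Omega$, and then $\sigma$ is determined because every slot has at least one factor.

\begin{rk}\label{rk:braidings}
Firing the elements of an ideal $U$ of $T_{i_1}\sqcup\cdots\sqcup T_{i_r}$ in increasing order gives a word $\ba(U)$. For any words $\mathbf c$ and $\bb$, the functor $U\mapsto\Hom(\mathbf c\otimes\ba(U),\bb)$ is the direct sum of the functors $\Hom(-,U')$ over all triples $(\Omega,U',\sigma)$ with $\sigma:\mathbf c\langle\Omega\rangle\otimes\ba(U')\to\bb$ an isomorphism. Hence the complexes $C_\bullet(U)$ remain purely left exact in $\SQ$.
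\end{rk}

Fix a monomial $\mm$ of level one, and let $c_i$ be the exponent of $Y_{P_i}$. For a dimension vector $v$ put
$$c_i(v):=c_i-v_i+\sum_{i\to j}v_j .$$
If all $c_i(v)\geq0$, let $\ba_v$ be a word with $v_i$ letters $X_i$ and $c_i(v)$ letters $M_i$. We give it the type $(\mm,v)$. Its endomorphism algebra is the group algebra of $\symm_v:=\prod_i\symm_{v_i}\times\symm_{c_i(v)}$. It is obtained from $\ba_0$ by firing $v_i$ letters $M_i$, going from the sinks to the sources. By (W2) and (W3), adjoining a fixed multiset turns each $\ba_v$ into $\mu_vY(\mm)$. This defines a faithful functor $\DQ$ from the full additive subcategory on the $\ba_v$ to the hammock category.

\subsection{Spaces of decompositions}

From now on representations are complex, and (co)homology has coefficients in $\kk$. Put $I:=I(\mm)$ and let $K\subseteq I$ be any subrepresentation. Set
$$G_v:=\Gr_v(I),\qquad G_v^\circ:=G_v\setminus\Gr_v(K).$$
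The maps $I(i)\to\bigoplus_{i\to j}I(j)$ are surjective. Choosing the subspaces $U(i)$ from the sinks to the sources therefore shows that $G_v$ is an iterated Grassmann bundle, non-empty exactly when all $c_i(v)\geq0$. In particular $G_v$ is smooth, projective and connected. For $U\in G_v$ the quotient $I/U$ is injective, and comparing dimension vectors gives $I/U\simeq\bigoplus_iI_i^{\oplus c_i(v)}$.

For a word $\ba\simeq\ba_v$, let $\cB(\ba)$ be the space of decompositions $I=\bigoplus_{s\in\ba}J_s$ into $Q_0$-graded vector subspaces with the following properties.
\begin{itemize}
\item If $s$ has letter $X_i$, then $J_s$ is a line in $I(i)$. The sum $U$ of these lines is a subrepresentation.
\item If $s$ has letter $M_i$, then $(U\oplus J_s)/U$ is a subrepresentation of $I/U$ isomorphic to $I_i$.
\end{itemize}
Taking $U$ defines a map $\mathrm{pr}:\cB(\ba)\to G_v$. We set
$$V(\ba):=H_*\big(\cB(\ba),\,\mathrm{pr}^{-1}(G_v^\circ)\big),$$
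regarded as an ungraded vector space. It is functorial in isomorphisms of words.

\begin{lem}\label{lem:free}
The $\kk\symm_v$-module $V(\ba_v)$ is free of rank $\dim H^*(\Gr_v(K))$. The map $\mathrm{pr}_*$ identifies its coinvariants with $H_*(G_v,G_v^\circ)$.
\end{lem}

\begin{proof}
Let $U^0$ be the graded space with $U^0(i)=\mathbb C^{v_i}$, and let $I^0:=\bigoplus_i I_i^{\oplus c_i(v)}$. Consider the graded linear isomorphisms $U^0\oplus I^0\to I$ that carry $U^0$ to a subrepresentation $U$ and induce an isomorphism of representations $I^0\to I/U$. They form a principal bundle over $G_v$. It is locally trivial because a graded linear retraction of $I/U$ onto its socle, together with a basis of that socle, determines an isomorphism $I/U\simeq I^0$. Its structure group is an extension of $\prod_iGL_{v_i}\times GL_{c_i(v)}$ by a unipotent group. Since $\mathrm{Aut}(I_i)=\mathbb C^*$, the space $\cB(\ba_v)$ is the quotient of this bundle by a maximal torus, and $\symm_v$ acts as the Weyl group.

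The fibres of $\mathrm{pr}$ are thus homotopy equivalent to products of flag manifolds. Each slot defines a line bundle on $\cB(\ba_v)$, and $\symm_v$ permutes their first Chern classes. By the theorems of Borel and Chevalley, the harmonic polynomials in these classes form a copy of the regular representation, which restricts isomorphically to the cohomology of each fibre. The Leray-Hirsch theorem gives an equivariant isomorphism
$$V(\ba_v)^*\simeq H^*(G_v,G_v^\circ)\otimes\kk\symm_v ,$$
under which the invariants are the image of $\mathrm{pr}^*$. Finally, $H_*(G_v,G_v^\circ)\simeq H^*(\Gr_v(K))$ by Lefschetz duality.
\end{proof}

Let $s$ be a slot with letter $M_i$. The isomorphism $J_s\simeq(U\oplus J_s)/U\simeq I_i$ is unique up to a scalar. The module $I_i$ has a basis indexed by the paths ending at $i$. So $J_s$ splits canonically into the line of the lazy path and, for each arrow $\alpha:j\to i$, the span of the paths whose last arrow is $\alpha$. The line corresponds to the socle of $I_i$. Modulo this line, each other piece is a subrepresentation isomorphic to $I_j$. Refining $J_s$ in this way defines a continuous map
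$$\zeta_s:\cB(\ba)\to\cB(\ba\langle s\rangle).$$
It enlarges $U$, so it preserves the condition $U\not\subseteq K$. Hence it induces a map $\zeta_s:V(\ba)\to V(\ba\langle s\rangle)$. These maps are compatible with isomorphisms of words, and $\zeta_s\zeta_{s'}=\zeta_{s'}\zeta_s$ for distinct $M$-slots $s,s'$ of $\ba$.

\subsection{The complex $C_\bullet(K)$}

Let $o(\ba)$ be the top exterior power of the vector space with basis the $X$-slots of $\ba$. Put $\widetilde V(\ba):=V(\ba)\otimes o(\ba)$ and $\widetilde\zeta_s:=\zeta_s\otimes(s\wedge-)$. Define
$$C_v:=\big(\widetilde V(\ba_v)\otimes_\kk\ba_v\big)_{\symm_v},\qquad C_n(K):=\bigoplus_{|v|=n}C_v ,$$
where the coinvariants are taken for the diagonal action. By Lemma~\ref{lem:free} they exist in $\SQ$, and
\begin{equation}\label{eq:terms}
C_v\simeq\ba_v^{\oplus\dim H^*(\Gr_v(K))}.
\end{equation}
For every word $\ba\simeq\ba_v$ there is a canonical projection $\rho_\ba:\widetilde V(\ba)\otimes\ba\to C_v$. We define $d$ by
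$$d\circ\rho_\ba=\sum_{s\text{ an $M$-slot of }\ba}\rho_{\ba\langle s\rangle}\circ(\widetilde\zeta_s\otimes\eta_s).$$
The right hand side is invariant under automorphisms of $\ba$, so $d$ is well defined.

\begin{lem}\label{lem:complex}
$C_\bullet(K)$ is a minimal complex, that is, $d^2=0$ and $d$ lies in the radical.
\end{lem}

\begin{proof}
The morphism $d^2\rho_\ba$ is a sum over pairs $(s,s')$, where $s'$ is an $M$-slot of $\ba\langle s\rangle$. If $s'$ was created by firing $s$, then $\eta_{s'}\eta_s=0$. Otherwise $\eta_{s'}\eta_s=\eta_s\eta_{s'}$ and $\widetilde\zeta_{s'}\widetilde\zeta_s=-\widetilde\zeta_s\widetilde\zeta_{s'}$, so the terms $(s,s')$ and $(s',s)$ cancel. No morphism decreases the number of $X$-slots, so $\Hom(C_{n+1}(K),C_n(K))=0$ and $d$ is radical.
\end{proof}

\subsection{Indecomposability}

We use the following result of Cerulli Irelli, Esposito, Franzen and Reineke \cite[Theorem 1 and its proof]{CEFR}. If $K$ is rigid, then $\Gr_v(K)$ has no odd cohomology, and its cohomology ring is generated by the Chern classes of the tautological bundles. These bundles extend to $G_v$, so the restriction $H^*(G_v)\to H^*(\Gr_v(K))$ is surjective. By duality,
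\begin{equation}\label{eq:onto}
H_*(G_v)\longrightarrow H_*(G_v,G_v^\circ)\quad\text{is surjective.}
\end{equation}

Let $V_v^+\subseteq V(\ba_v)$ be the sum of the images of the maps $\sigma\zeta_s$, over all words $\ba$, all $M$-slots $s$ of $\ba$, and all isomorphisms $\sigma:\ba\langle s\rangle\to\ba_v$. It is stable under $\symm_v$.

\begin{lem}\label{lem:invariants}
If $K$ is rigid and $v\neq0$, then $V_v^+$ contains all the $\symm_v$-invariants of $V(\ba_v)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:free} and Maschke's theorem, it suffices to show that $\mathrm{pr}_*(V_v^+)=H_*(G_v,G_v^\circ)$. Choose a source $i$ of the support of $v$, and let $v'$ be obtained from $v$ by lowering $v_i$ by one. Let $\mathbb P$ be the variety of pairs $U'\subset U$ in $G_{v'}\times G_v$. The map $\mathbb P\to G_v$ is surjective, since any hyperplane of $U(i)$ defines a subrepresentation $U'$. Moreover $\mathbb P$ is the bundle over $G_{v'}$ of lines in $(\soc I/U')(i)$, so it is smooth, projective and connected. Hence $H_*(\mathbb P)\to H_*(G_v)$ is surjective \cite[Lemma 7.28]{V}.

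Fix a slot $s$ of $\ba_{v'}$ with letter $M_i$, and an isomorphism $\sigma:\ba_{v'}\langle s\rangle\to\ba_v$. The map $\mathrm{pr}\circ\sigma\zeta_s$ factors as $\cB(\ba_{v'})\to\mathbb P\to G_v$. Up to homotopy the first map is an iterated flag bundle, so it is surjective on homology. Together with~\eqref{eq:onto}, this shows that $H_*(\cB(\ba_{v'}))\to H_*(G_v,G_v^\circ)$ is surjective. This map factors through $\sigma\zeta_s:V(\ba_{v'})\to V_v^+$.
\end{proof}

\begin{prop}\label{prop:indec}
If $K$ is rigid, then $C_\bullet(K)$ is indecomposable in $\mathcal K^b(\SQ)$.
\end{prop}

\begin{proof}
Suppose that $C_\bullet(K)\simeq C'\oplus C''$ in $\mathcal K^b(\SQ)$. The idempotent completion of $\SQ$ is Hom-finite, hence Krull-Schmidt. Over it we may replace $C'$ and $C''$ by minimal complexes. By Lemma~\ref{lem:complex}, the decomposition then holds as an isomorphism of complexes.

There are no morphisms between distinct $C_v$ of the same degree. So $C''_n=\bigoplus_{|v|=n}C''_v$, where $C''_v$ is a summand of $C_v$. The Euler characteristic of $C''$ is an integral combination of classes of words, and non-isomorphic words have no common summand. It follows that $C''_v\simeq\ba_v^{\oplus r_v}$ for some integers $r_v\geq0$, and likewise for $C'$. Since $C_0(K)\simeq\ba_0$, we may assume $r_0=0$.

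Suppose that $C''\neq0$, and choose $v$ with $r_v>0$ and $|v|$ minimal. Then $v\neq0$. Projecting onto one summand of $C''_v$ gives a split epimorphism $\psi:C_v\to\ba_v$ with $\psi d=0$.

Since $\End(\ba_v)=\kk\symm_v$, there is a linear form $\varphi$ on $\widetilde V(\ba_v)$ such that
$$\psi\rho_\bb(u\otimes-)=\sum_{\sigma:\bb\to\ba_v}\varphi(\sigma u)\,\sigma\qquad\text{for all }\bb\simeq\ba_v\text{ and }u\in\widetilde V(\bb).$$
The equation $\psi d=0$ becomes $\sum_{s,\sigma}\varphi(\sigma\widetilde\zeta_su)\,(\{s\},\sigma)=0$ for all $u$. The morphisms $(\{s\},\sigma)$ are linearly independent, so $\varphi$ vanishes on $V_v^+\otimes o(\ba_v)$.

Let $\omega$ be the character of $\symm_v$ on $o(\ba_v)$, and put $\varepsilon:=\sum_\sigma\omega(\sigma)\sigma\in\End(\ba_v)$. For $u\in\widetilde V(\ba_v)$, the vector $\varepsilon u$ lies in $V(\ba_v)^{\symm_v}\otimes o(\ba_v)$. By Lemma~\ref{lem:invariants},
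$$\varepsilon\psi\rho_{\ba_v}(u\otimes-)=\sum_\sigma\omega(\sigma)\varphi(\sigma u)\,\varepsilon=\varphi(\varepsilon u)\,\varepsilon=0 .$$
Thus $\varepsilon\psi=0$. This is impossible, since $\varepsilon\neq0$ and $\psi$ is a split epimorphism.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:3}}]
For rigid $K$ we have $\dim H^*(\Gr_v(K))=\chi(\Gr_v(K))$. So the terms, the length and the character of $C_\bullet(K)$ are given by~\eqref{eq:terms}. Minimality and indecomposability are Lemma~\ref{lem:complex} and Proposition~\ref{prop:indec}.

By Caldero-Keller \cite{CK}, the $F$-polynomials of the cluster monomials of $\mathcal A_Q$ are the $F_K$ with $K$ rigid. We may take $I(\mm)$ to be the injective hull of $K$.

Finally, let $Q$ be of type $A$, $D$ or $E$, and let $L(\mm)$ be a simple module in $\Cxi^{(1)}$. Its class is a cluster monomial, and $\tchi_q(L(\mm))=\mm F_K$ for a rigid representation $K$. This is proved in \cite{HL1,N2} for bipartite orientations; see \cite{DS} for arbitrary height functions. The coefficient of $A_i^{-1}$ in $F_K$ is $\dim(\soc K)(i)$, and its coefficient in $F_{I(\mm)}$ is $c_i$. As $L(\mm)$ is a quotient of $\Delta(\mm)$, we get $\dim(\soc K)(i)\le c_i$ for all $i$. Hence $K$ embeds in $I(\mm)$, and $\ch C_\bullet(K)=\tchi_q(L(\mm))$.
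\end{proof}

\begin{rk}\label{rk:alltypes}
Rigidity was not used in~\eqref{eq:terms} or in Lemma~\ref{lem:complex}. In any simply-laced type, the multiplicity of $\mm A^{-v}$ in the untruncated character $\chi_q(\Delta(\mm))$ is $\dim H^*(\Gr_v(K))$, for an injective module $K$ over the mesh category of $\ZQ$ \cite{N1,ST}. This module is a representation of a finite acyclic quiver $\Gamma$, namely its support. So $C_\bullet(K)$ is a minimal complex in $\mathcal S_\Gamma$ whose summands $\ba_v$ match the monomials of $\chi_q(\Delta(\mm))$, with multiplicities. This is weaker than Theorem~\ref{thm:2}: the complex lives over $\Gamma$ rather than $Q$, and we claim no exactness for it.
\end{rk}

\end{document}
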